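\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{remark}[thrm]{Remark}
\newtheorem{example}[thrm]{Example}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\d{\mathrm{d}}
\def\i{\mathrm{i}}
\def\dk{\,\bar{\mathrm{d}}k}
\def\Var{\mathrm{Var}}
\allowdisplaybreaks

\begin{document}

\title{\Large\bf Kesten--Stigum fluctuations with continuous spectrum:\\
central limit theorem, law of iterated logarithm and\\
Gaussian free field for branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X_n)_{n\ge0}$ be a supercritical branching random walk on $\Z^d$ or $\R^d$, possibly non-symmetric. Its mean operator has continuous spectrum, so the known fluctuation theorems for branching Markov processes do not apply. Under a second moment condition, we find the exact fluctuations of the number of particles in a bounded set moving with a velocity inside the bulk. The centering is an integral of complex martingale limits, with an extra conditional mean when $d\ge4$. If $N_n$ is the mean local density, the error is mixed normal on the scale $\sqrt{N_n\log n}$, and its almost sure envelope is an explicit multiple of $\sqrt{N_n}\log n$. The classical normalizations return when the Fourier transform of the test function vanishes on a critical surface. In dimension one the demodulated space-time error converges to a complex planar Gaussian free field. For a class of lattice walks we also show that no other additive martingale centering reduces the error.
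\end{abstract}

\section{Introduction}

Consider a Galton--Watson process $Z_n$ with one ancestor, offspring mean $m>1$ and finite offspring variance, and put $W_\infty=\lim m^{-n}Z_n$. The error made in replacing $Z_n$ by $m^nW_\infty$ is about the square root of the population. Heyde \cite{He1} showed that it is asymptotically mixed normal. By Heyde \cite{He2} and Heyde and Leslie \cite{HL}, almost surely,
\[
\limsup_{n\to\infty}/\liminf_{n\to\infty}\frac{Z_n-m^nW_\infty}{\sqrt{2m^n\log n}}=+/-\sqrt{\Var(W_\infty)W_\infty}.
\]
On survival $\log n\sim\log\log Z_n$, and so this is known as a law of iterated logarithm (LIL).

For finitely many types, Kesten and Stigum \cite{KS} discovered that the fluctuations depend on the position of the other eigenvalues of the mean matrix relative to the circle of radius $\sqrt m$. Each eigenvalue outside the circle contributes a martingale limit to the centering. The remainder is mixed normal, and its variance gains a power of $n$ if there are eigenvalues on the circle. Asmussen \cite{As} proved LILs in this setting.

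This picture has been extended to many infinite type spaces. Central limit theorems (CLTs) are known for branching Ornstein--Uhlenbeck systems \cite{AM}, for branching Markov processes with compact mean semigroup \cite{RSZ}, for non-local branching \cite{DH}, for Crump--Mode--Jagers processes \cite{IKM2,KKM} and for urns with infinitely many colours \cite{JMV}. Hou, Ren and Song \cite{HRS} obtained the LILs in the setting of \cite{RSZ}, and Hou and Yang \cite{HY} treated non-local branching. In all these results, the relevant spectrum on and outside the critical circle consists of isolated eigenvalues.

That requirement excludes the two basic spatial models, the branching random walk and branching Brownian motion. Their spectrum is continuous and typically crosses the critical circle. The first order behaviour of their local population was found by Biggins \cite{Bi}. Corrections of polynomial relative size were then computed to every order, see \cite{Ch,RRS,GK,HRS2}. These expansions leave an error which is small compared with the population only by a power of $n$. They do not reach the square root scale.

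In this paper $E$ is $\Z^d$ or $\R^d$, and $\d x$ is counting or Lebesgue measure. The dual group $\widehat E$ is $(\R/2\pi\Z)^d$ or $\R^d$. We write $\widehat g(k)=\int_Eg(x)e^{-\i k\cdot x}\d x$ and $\bar{\d}k=(2\pi)^{-d}\d k$.

The process starts from one particle at the origin. At each step every particle is replaced by finitely many children, whose displacements form an independent copy of a fixed point process. Siblings may be dependent. A particle $u$ has generation $|u|$ and position $S_u$. Let $X_n=\sum_{|u|=n}\delta_{S_u}$, let $\langle g,X_n\rangle=\int g\,\d X_n$, and let $\F_n$ be generated by the first $n$ generations. For $z\in\mathbb C^d$ put, whenever these make sense,
\[
m(z):=\E\sum_{|u|=1}e^{z\cdot S_u},\qquad W_n(z):=m(z)^{-n}\sum_{|u|=n}e^{z\cdot S_u},\qquad W_\infty(z):=\lim_{n\to\infty}W_n(z).
\]
Fix $\theta\in\R^d$. It determines the velocity at which we observe the process. We assume:
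\begin{itemize}
\item[{\bf(H1)}] {\bf(a)} $m$ is finite near $\theta$ and near $\theta/2$, and the measure $\E X_1$ is not carried by a coset of a proper closed subgroup of $E$.

{\bf(b)} With $v:=\nabla\log m(\theta)$, we have $h:=\log m(\theta)-\theta\cdot v>0$.
\item[{\bf(H2)}] $\E[W_1(\theta/2)^2]<\infty$, and $\E[W_1(\theta)^\alpha]<\infty$ for some $\alpha>1$.
\end{itemize}
Condition {\bf(H1)(b)} says that the population near $nv$ grows exponentially. For $\theta=0$, {\bf(H1)(b)} and {\bf(H2)} say only that the number of children has mean larger than one and finite variance.

Write $W_n:=W_n(\theta)$ and $W:=W_\infty(\theta)$. Then $W>0$ almost surely on survival. Let $\mathsf H$ be the Hessian of $\log m$ at $\theta$, and put
\[
p_n:=(2\pi n)^{-d/2}(\det\mathsf H)^{-1/2},\qquad N_n(x):=p_n\,m(\theta)^ne^{-\theta\cdot x}.
\]
Fix points $x_n\in E$ with $\sup_n|x_n-nv|<\infty$. Then $N_n(x_n)\asymp n^{-d/2}e^{hn}$ is the asymptotic mean density of particles at $x_n$.

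For $k\in\widehat E$ let $z_k:=\theta/2+\i k$ and
\[
\rho(k):=\frac{m(z_k)}{\sqrt{m(\theta)}},\qquad
\Gamma(k):=\frac1{m(\theta)}\E\Big|\sum_{|u|=1}e^{z_k\cdot S_u}-m(z_k)\Big|^2 .
\]
The function $\rho$ is smooth, and $\Gamma$ is bounded and continuous. The sets of \emph{large} and \emph{critical} frequencies are
\[
\Lambda:=\{k:|\rho(k)|>1\},\qquad\Sigma:=\{k:|\rho(k)|=1\}.
\]
Convexity of $\log m$ gives $\rho(0)^2\ge e^h$, so $0\in\Lambda$. Our last assumption is:
\begin{itemize}
\item[{\bf(H3)}] {\bf(a)} $\nabla|\rho|^2\ne0$ on $\Sigma$. \quad{\bf(b)} If $E=\R^d$, then $\rho\in L^q(\R^d)$ for some $q<\infty$.
\end{itemize}
For i.i.d.\ displacements independent of the number of children, Sard's theorem gives {\bf(a)} for almost every value of the offspring mean. Part {\bf(b)} implies that $\rho$ vanishes at infinity. Thus $\Lambda$ is bounded and $\Sigma$ is a compact hypersurface, which can be empty only if $E=\Z^d$.

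A \emph{test function} is a bounded Borel function $f:E\to\R$ with compact support which is continuous almost everywhere. Indicators of points in $\Z^d$, and of boxes and balls in $\R^d$, are test functions. We always write $F(x):=e^{-\theta\cdot x/2}f(x)$. For $k\in\Lambda$, orthogonality of martingale increments gives
\begin{equation}\label{Wtail}
\E|W_\infty(z_k)-W_n(z_k)|^2=\frac{\Gamma(k)|\rho(k)|^{-2n}}{|\rho(k)|^2-1}.
\end{equation}
Since $(|\rho|^2-1)^{-1/2}$ is integrable on $\Lambda$, we can define real random variables in $L^2(\P)$ by
\begin{equation}\label{centering}
\begin{split}
E_n(f,x)&:=\int_\Lambda\widehat F(k)e^{-z_k\cdot x}m(z_k)^nW_\infty(z_k)\dk,\\
R_n(f,x)&:=\frac{\langle f(\cdot-x),X_n\rangle-E_n(f,x)}{\sqrt{N_n(x)}}.
\end{split}
\end{equation}
Here $E_n(f,x)$ is the Kesten--Stigum centering, with the sum over large eigenvalues replaced by an integral. With $\d S$ the surface measure on $\Sigma$ (counting measure if $d=1$), put
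\[
\sigma_0^2(f):=\int_{\widehat E}\frac{|\widehat F|^2\,\Gamma}{\big|1-|\rho|^2\big|}\dk,\qquad
\sigma_{cr}^2(f):=\frac1{(2\pi)^d}\int_\Sigma\frac{|\widehat F|^2\,\Gamma}{\big|\nabla|\rho|^2\big|}\,\d S .
\]
We say that $f$ has \emph{no critical component} if $\widehat F=0$ on $\Sigma$. In that case $\sigma_0^2(f)<\infty$. Our aim is to determine the behaviour of $R_n(f,x)$, both in law and almost surely.

\section{Main results}

Put
\[
R_n(f):=\begin{cases}R_n(f,x_n),&d\le3,\\ R_n(f,x_n)-\E[R_n(f,x_n)\mid\F_{\lfloor n/2\rfloor}],&d\ge4.\end{cases}
\]
Let $\mathcal N$ be a standard normal variable independent of $X$. We write $\Rightarrow$ for stable convergence, that is, convergence in law jointly with any fixed $\F_\infty$-measurable random variable. When there is no critical component, the classical normalizations survive.

\begin{thrm}\label{thm1}
Assume {\bf(H1)}--{\bf(H3)}, and let $f$ be a test function with no critical component. Then $\E R_n(f)^2\to\sigma_0^2(f)$ and $R_n(f)\Rightarrow\sqrt{\sigma_0^2(f)W}\,\mathcal N$. Moreover, almost surely,
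\[
\limsup_{n\to\infty}/\liminf_{n\to\infty}\frac{R_n(f)}{\sqrt{2\log n}}=+/-\sqrt{\sigma_0^2(f)W}.
\]
\end{thrm}

If $\Sigma\neq\emptyset$, a typical test function does have a critical component. Both normalizations then change.

\begin{thrm}\label{thm2}
Assume {\bf(H1)}--{\bf(H3)}, and let $f$ be a test function with a critical component. Then
\[
\frac{\E R_n(f)^2}{\log n}\to\sigma_{cr}^2(f),\qquad\frac{R_n(f)}{\sqrt{\log n}}\Rightarrow\sqrt{\sigma_{cr}^2(f)W}\,\mathcal N .
\]
Moreover, almost surely,
\[
\limsup_{n\to\infty}/\liminf_{n\to\infty}\frac{R_n(f)}{\log n}=+/-\sqrt{2\sigma_{cr}^2(f)W}.
\]
\end{thrm}

The constant $\sigma^2_{cr}(f)$ in Theorem \ref{thm2} is positive whenever $\Gamma>0$ on $\Sigma$. This is always so for i.i.d.\ displacements independent of the number of children.

The logarithmic variance comes from a log-correlated field, which we identify when $d=1$. Fix $k_0\in\Sigma$, and put $\rho_0:=\rho(k_0)$ and $\mathfrak b:=\rho'(k_0)/\rho_0$. By {\bf(H3)(a)}, $\mathrm{Re}\,\mathfrak b\ne0$. Let $\mathcal D_0$ be the space of $\varphi\in C_c^\infty(\R^2;\mathbb C)$ with $\int\varphi=0$. Let $\mathfrak h$ be the complex-linear, circularly symmetric Gaussian field on $\mathcal D_0$, independent of $X$, with
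\[
\E|\mathfrak h(\varphi)|^2=\frac1{(2\pi)^2}\int_{\R^2}\frac{|\widehat\varphi(\omega,\kappa)|^2}{|\i\omega+\mathfrak b\kappa|^2}\,\d\omega\,\d\kappa .
\]
The denominator is a positive definite quadratic form. So, up to a linear change of coordinates and a constant factor, $\mathfrak h$ is the complex whole-plane Gaussian free field.

\begin{thrm}\label{thm3}
Assume {\bf(H1)}--{\bf(H3)} and $d=1$. Let $f$ be a test function and $L=n^a$ with $0<a<1/2$. Then, jointly for any finite number of $\varphi\in\mathcal D_0$,
\[
\Phi_n(\varphi):=\frac1{L^2}\sum_{t\in\Z}\int_E\varphi\Big(\frac tL,\frac yL\Big)\rho_0^{-t}e^{\i k_0y}R_{n+t}(f,x_n+y)\,\d y\ \Rightarrow\ |\widehat F(k_0)|\sqrt{\Gamma(k_0)W}\ \mathfrak h(\varphi).
\]
\end{thrm}

Our last result shows that the logarithm is not caused by a poor choice of centering. Call $H$ an \emph{additive limit} if it is the $L^2$ limit of $\langle h_j,X_j\rangle$ as $j\to\infty$, where the deterministic real functions $h_j$ satisfy $h_j(x)=\E\sum_{|u|=1}h_{j+1}(x+S_u)$. The variable $E_n(f,x)$ is an additive limit, with $h_j(y)=\int_\Lambda\widehat F(k)e^{z_k\cdot(y-x)}m(z_k)^{n-j}\dk$.

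\begin{thrm}\label{thm4}
Assume {\bf(H1)}--{\bf(H3)} and $E=\Z^d$. Suppose that the displacements are i.i.d., bounded and independent of the number $N$ of children, and that $0<\Var N<\infty$. Then for any test function $f$ and any sequence $H_n$ of additive limits,
\[
\liminf_{n\to\infty}\frac{\E\big(\langle f(\cdot-x_n),X_n\rangle-H_n\big)^2}{N_n(x_n)\log n}\ge\sigma_{cr}^2(f).
\]
\end{thrm}

For $d\le3$, Theorems \ref{thm1} and \ref{thm2} show that $H_n=E_n(f,x_n)$ attains this bound.

\begin{example}\rm
Take binary branching Brownian motion with rate one, observed at integer times. Then $m(z)=e^{1+z\cdot z/2}$ and $v=\theta$. The assumptions hold for all $|\theta|<\sqrt2$, that is, for every velocity smaller than that of the front. The surface $\Sigma$ is the sphere of radius $(1-|\theta|^2/4)^{1/2}$, and the many-to-two formula gives $\Gamma=2$ on $\Sigma$. For $d=1$, $\theta=0$ and $y\notin2\pi\Z$, $y>0$, we get almost surely
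\[
\limsup_{n\to\infty}\frac{X_n([0,y])-\frac1{2\pi}\int_{-1}^1\frac{1-e^{-\i ky}}{\i k}e^{n(1-k^2/2)}W_\infty(\i k)\,\d k}{(2\pi n)^{-1/4}e^{n/2}\log n}=\sqrt{\frac{8W}\pi}\,\Big|\sin\frac y2\Big| .
\]
If $y$ is a multiple of $2\pi$, Theorem \ref{thm1} applies instead, and the fluctuations are smaller by a factor $\sqrt{\log n}$. With $k_0=1$ we have $\mathfrak b=-1$, so Theorem \ref{thm3} gives the isotropic free field in space-time.
\end{example}

\begin{remark}\rm
Some correction to \eqref{centering} is necessary in high dimension. For branching Brownian motion with $\theta=0$ and $\int_\Sigma\widehat f\,\d S\ne0$, formula \eqref{decomp} below gives $|\E R_n(f,0)|\asymp n^{d/4-1}$, which exceeds our normalizations if $d\ge5$. We do not decide whether the correction can be dropped when $d=4$. Continuous-time processes are covered only along arithmetic progressions of times.
\end{remark}

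The closest earlier work on the LIL is \cite{HRS}, which builds on the CLT of \cite{RSZ}. Theorem \ref{thm1} has the same form as the non-critical results there. Our theorems do not contain theirs, since the spectral types differ. The LIL in \cite{HRS} needs fourth moments and regularity of $f$, unless $f$ is a finite sum of generalized eigenfunctions. Here second moments suffice and indicators are allowed. A critical eigenvalue produces the factors $n^{\tau+1/2}$ in the CLT and $n^{\tau+1/2}\sqrt{\log\log n}$ in the LIL, for an integer $\tau\ge0$. Theorem \ref{thm2} is therefore a regime which does not occur in the discrete theory.

For branching random walks, Iksanov and Kabluchko \cite{IK} proved a CLT and an LIL for $W_\infty(z)-W_n(z)$ at a fixed real $z$. Iksanov, Kolesko and Meiners \cite{IKM1} proved CLTs at a fixed complex $z$. Those results do not yield ours by integration over $z$, since the variances blow up at $\Sigma$ and there is cancellation between frequencies. We know of no earlier CLT or LIL for the local population on the square root scale, and of no earlier appearance of the free field in this role.

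We now describe the proofs. As in \cite{KS}, small frequencies are expanded in the noise of the past and large frequencies in the noise of the future. Generation $n-\ell$ then enters through a kernel $g_\ell$ and contributes variance about $\sigma_{cr}^2(f)W/|\ell|$. The kernel is spread over distance $|\ell|$, while the suitably weighted population is flat only over distance $\sqrt n$. This cuts the harmonic series at $|\ell|\approx\sqrt n$. The kernel resembles the coupling function of dimer models, where a free field also appears \cite{Ke}.

Section \ref{s3} contains the estimates for the population and the kernel. Lemma \ref{LLT} uses the Fourier method of \cite{Bi}, and Lemma \ref{kernel}(1) is an elementary trace estimate of the type in \cite{AH}. Section \ref{s4} proves Theorems \ref{thm1} and \ref{thm2}, with a truncation in the spirit of Hartman and Wintner \cite{HW}. Section \ref{s5} proves Theorems \ref{thm3} and \ref{thm4}.

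\section{Preliminary}\label{s3}

Assumptions {\bf(H1)}--{\bf(H3)} are in force from now on. The symbol $\lesssim$ hides a deterministic constant which does not depend on time indices, positions or radii. The letter $c$ denotes a positive constant, and $\epsilon_n$ a deterministic sequence tending to zero. Both may change from line to line. Events $\Omega_n$ hold \emph{with overwhelming probability} (w.o.p.) if $\P(\Omega_n^c)=O(n^{-M})$ for every $M$. In that case $\bigcap_{j>n/2}\Omega_j$ also holds w.o.p.

Put
\[
a(j,x):=e^{\theta\cdot x/2}m(\theta)^{-j/2},\quad a_u:=a(|u|,S_u),\quad\nu_n:=\sum_{|u|=n}a_u\delta_{S_u},\quad\mu_n:=\sum_{|u|=n}a_u^2\delta_{S_u}.
\]
Then $\E\mu_n$ is the law of $\xi_n$, where $\xi$ is a random walk whose steps have mean $v$, covariance $\mathsf H$ and some exponential moment.

Let $U:=[0,1)^d\cap E$. For $1\le R\le\infty$ define the translation invariant norm
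\[
[g]_R^2:=\sup_{y\in E}\sum_{q\in\Z^d,\,|q|\le R}\ \sup_{y+q+U}|g|^2\ \ge\ \|g\|_\infty^2 .
\]
If $E=\R^d$, let $\mathcal B_K$ be the set of continuous $g\in L^2$ with $\widehat g=0$ outside $\widehat E_K:=\{|k|\le K\}$. If $E=\Z^d$, let $\mathcal B_K:=\ell^2(\Z^d)$ and $\widehat E_K:=\widehat E$. On $\R^d$, fix a real even Schwartz function $\chi$ with $1_{\{|k|\le1\}}\le\widehat\chi\le1_{\{|k|\le2\}}$, and let $\chi_K(x):=K^d\chi(Kx)$. We have
\begin{equation}\label{sampling}
[g]_R\lesssim_K\sup_y\|g1_{B(y,R)}\|_2,\qquad g\in\mathcal B_K.
\end{equation}
This is trivial on $\Z^d$. On $\R^d$, the identity $g=g*\chi_K$ gives $\sup_{y+U}|g|\lesssim\sum_q(1+|q|)^{-d-1}\|g1_{y+q+U}\|_2$, and we apply Minkowski's inequality.

We need a version of the local limit theorem of \cite{Bi} with probability bounds. Let $e_n(x):=\exp(-(x-nv)\cdot\mathsf H^{-1}(x-nv)/2n)$.

\begin{lemma}\label{LLT}
Fix $K\ge1$ and $\varepsilon\in(0,1/2)$. The following hold w.o.p.
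\newline$(1)$ $|W_n-W|+\max_{|u|=n}a_u\le e^{-cn}$.
\newline$(2)$ For all $\psi\in\mathcal B_K\cap L^1$, $\ \big|\langle\psi,\mu_n\rangle-Wp_n\int\psi e_n\,\d x\big|\le\epsilon_n(1+W)p_n\|\psi\|_1$.
\newline$(3)$ $\sup_x\mu_n(x+U)\lesssim(1+W)p_n$ and $\mu_n(\{|x-nv|>n^{1/2+\varepsilon}\})\le p_n$.
\newline For large $n$, $(2)$ and $(3)$ also hold with $\E\mu_n$ and $1$ in place of $\mu_n$ and $W$.
\end{lemma}
\textbf{Proof:} The derivative of $\log m(\alpha\theta)-\alpha\log m(\theta)$ at $\alpha=1$ is $-h$. So we may take $\alpha\in(1,2]$ in {\bf(H2)} such that $\E\sum_{|u|=n}a_u^{2\alpha}=e^{-cn}$. Put $\phi_n(k):=\int e^{\i k\cdot x}\mu_n(\d x)$ and $\phi:=\E\phi_1$.

Given $\F_{j-1}$, the difference $\phi_j(k)-\phi(k)\phi_{j-1}(k)$ is a sum over $|u|=j-1$ of independent centred terms. Each is bounded by $a_u^2$ times a copy of $1+W_1$. The von Bahr--Esseen inequality \cite{BE} states that $\E|\sum\Delta_i|^\alpha\le2\sum\E|\Delta_i|^\alpha$ for independent centred real $\Delta_i$. Applying it and telescoping, we get
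\begin{equation}\label{telescope}
\sup_k\|\phi_n(k)-\phi(k)^{n-s}\phi_s(k)\|_{L^\alpha(\P)}\lesssim e^{-cs},\qquad s\le n.
\end{equation}
The case $k=0$, the bound on $\E\sum a_u^{2\alpha}$ and Markov's inequality give (1).

Now take $s=\lfloor n^{1/10}\rfloor$. Since $\E[|\xi_s|;|\xi_s|>(1+|v|)s]\lesssim e^{-cs}$, w.o.p.\ we have $\int|x|\,\d\mu_s\lesssim s(1+W)$. Hence w.o.p.
\[
|\phi_s(k)-W\phi(k)^s|\lesssim(1+W)s|k|+e^{-cs}\quad\text{for all }k.
\]
By {\bf(H1)(a)}, $|\phi(k)|\le e^{-c|k|^2}$ on $\widehat E_K$, where the torus is identified with $[-\pi,\pi)^d$. Integrating \eqref{telescope} in $k$ and using Markov's inequality, we get w.o.p.
\[
\int_{\widehat E_K}|\phi_n-W\phi^n|\,\d k\lesssim(1+W)sn^{-1/2}p_n.
\]
Dominated convergence, after rescaling $k$ by $\sqrt n$, gives $\int_{\widehat E_K}|\phi(k)^n-e^{\i nv\cdot k-nk\cdot\mathsf Hk/2}|\,\d k=o(p_n)$. Since $\langle\psi,\mu_n\rangle=\int_{\widehat E_K}\widehat\psi\phi_n\dk$ and $|\widehat\psi|\le\|\psi\|_1$, we obtain (2), and also its version for $\E\mu_n$.

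For the first part of (3), apply (2) to the translates of one $\psi\in\mathcal B_1\cap L^1$ with $\psi\ge1_U$. The second part follows from $\P(|\xi_n-nv|>n^{1/2+\varepsilon})\lesssim e^{-cn^{2\varepsilon}}$.\hfill$\Box$

\medskip
Next we study the noise created by one generation. Let $Tg(x):=\E\sum_{|u|=1}a_ug(x+S_u)$, so that $\widehat{Tg}=\rho\widehat g$. Let $\zeta_u(g)$ be the sum of $a_{u'}g(S_{u'})$ over the children $u'$ of $u$, and let $b_u:=\zeta_u(1)$. For $j\ge1$ and an interval $I$, put
\[
D_j^I(g):=\sum_{|u|=j-1}\Big(\zeta_u(g)1_{\{b_u\in I\}}-\E\big[\zeta_u(g)1_{\{b_u\in I\}}\mid\F_{j-1}\big]\Big).
\]
We write
\[
D_j(g):=D_j^{[0,\infty)}(g)=\langle g,\nu_j\rangle-\langle Tg,\nu_{j-1}\rangle,\qquad\overline D_j:=D_j^{[0,j^{-d}]},\qquad D_0(g):=g(0).
\]
Let $\Var_j$ denote variance given $\F_{j-1}$. For real $g$ put $\gamma(g)(x):=\Var\langle g(x+\cdot),\nu_1\rangle$. Then $\Var_jD_j(g)=\langle\gamma(g),\mu_{j-1}\rangle$, and by Plancherel's identity
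\[
Q(g):=\int\gamma(g)\,\d x=\int|\widehat g|^2\Gamma\dk.
\]
Let $\Pi$ be the measure $\E[b_\varnothing\sum_{|u|=1}a_u\delta_{(S_u,b_\varnothing)}]$ on $E\times(0,\infty)$, where $\varnothing$ is the ancestor. Its mass $\E b_\varnothing^2$ is finite by {\bf(H2)}. The Cauchy--Schwarz inequality gives $\gamma(g)(x)\le\int g(x+y)^2\Pi(\d y,\d A)$ and
\begin{equation}\label{CS}
\Var_jD_j^I(g)\le\int\Pi(\d y,\d A)\int g(x+y)^21_{\{Aa(j-1,x)\in I\}}\mu_{j-1}(\d x).
\end{equation}
In particular $\Var_jD^I_j(g)\lesssim W_{j-1}\|g\|_\infty^2$ and $\E D_j^I(g)^2\lesssim\|g\|_\infty^2$ for every $j$.

\begin{lemma}\label{onestep}
Fix $K\ge1$ and $\varepsilon\in(0,1/2)$. W.o.p.\ as $j\to\infty$, the following hold for all bounded real $g$ and all $I$.
\newline$(1)$ $\Var_jD_j^I(g)\lesssim(1+W)p_j[g]^2_{j^{1/2+\varepsilon}}$, with a constant independent of $\varepsilon$.
\newline$(2)$ $\Var_j(D_j(g)-\overline D_j(g))\le\epsilon_j(1+W)p_j[g]_\infty^2$.
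\newline$(3)$ If $g\in\mathcal B_K$, then
\[
\big|p_j^{-1}\Var_j\overline D_j(g)-WQ(g)\big|\lesssim(1+W)\Big(\epsilon_j\|g\|_2^2+\int g(x)^2\Big(1\wedge\frac{|x-jv|^2}j\Big)\d x\Big).
\]
For large $j$, $(1)$ and $(3)$ also hold with $\E D_j(g)^2$ in place of the conditional variance and $1$ in place of $W$.
\end{lemma}
\textbf{Proof:} Lemma \ref{LLT}(3) gives $\sup_y\langle g(\cdot+y)^2,\mu_{j-1}\rangle\lesssim(1+W)p_j[g]^2_{j^{1/2+\varepsilon}}$, so (1) follows from \eqref{CS}. If $I=(j^{-d},\infty)$, then by Lemma \ref{LLT}(1) only $A>j^{-d}e^{c(j-1)}$ contributes to \eqref{CS}. As $\Pi$ is finite, this proves (2).

If $g\in\mathcal B_K$, then $\gamma(g)\in\mathcal B_{2K}\cap L^1$, and $\|\gamma(g)\|_1=Q(g)\lesssim\|g\|_2^2$. Apply Lemma \ref{LLT}(2) to $\gamma(g)$, and note that
\[
\int\gamma(g)(1-e_{j-1})\,\d x\lesssim\int g(x)^2\Big(1\wedge\frac{|x-jv|^2}j\Big)\d x+\|g\|_2^2\int\Big(1\wedge\frac{1+|y|^2}j\Big)\Pi(\d y,\d A).
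\]
The last integral tends to zero. This proves (3) for $D_j$, and (1), (2) and \eqref{sampling} transfer it to $\overline D_j$. Using $\E\mu_{j-1}$ instead of $\mu_{j-1}$ gives the last assertion.\hfill$\Box$

\medskip
The next lemma collects standard martingale facts in the form we need; compare \cite{Fr,HH}. Consider a sum $M=\sum_{j>s}\sum_{|u|=j-1}\Delta_u$. For $|u|=j-1$, the real variables $\Delta_u$ are $\F_j$-measurable, and are independent and centred given $\F_{j-1}$. Assume that $|\Delta_u|\le\eta$ for a constant $\eta$, and that the \emph{bracket} $V:=\sum_{j>s}\sum_{|u|=j-1}\Var_j\Delta_u$ is integrable.

\begin{lemma}\label{mart}
Let $\lambda,y>0$ be $\F_s$-measurable.
\newline$(1)$ $\P(M\ge\lambda,V\le y\mid\F_s)\le\exp(-\lambda^2/(2y+2\eta\lambda))$.
\newline$(2)$ For a sequence of such sums with $s_n\to\infty$, $\eta_n\to0$ and $V_n\to V_\infty<\infty$ in probability, $M_n\Rightarrow\sqrt{V_\infty}\,\mathcal N$.
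\newline$(3)$ For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $M$ involves finitely many generations, then on $\{\lambda^2/y\ge1/\delta,\ \eta\lambda/y\le\delta\}$,
\[
\P(M\ge\lambda\mid\F_s)\ge e^{-(1+\varepsilon)\lambda^2/2y}-\P(|V-y|>\delta y\mid\F_s).
\]
\end{lemma}
\textbf{Proof:} (1) For $0\le t<1/\eta$ we have $\log\E[e^{t\Delta_u}\mid\F_{j-1}]\le t^2\Var_j\Delta_u/(2-2t\eta)$. Hence $\E[\exp(tM-t^2V/(2-2t\eta))\mid\F_s]\le1$. Take $t=\lambda/(y+\eta\lambda)$.

For the other parts we use that, for complex $t$ with $|t|\eta$ small,
\begin{equation}\label{cumulant}
\E[e^{t\Delta_u}\mid\F_{j-1}]=\exp\big(\tfrac12t^2(1+O(|t|\eta))\Var_j\Delta_u\big).
\end{equation}
Let $M^y$ be the sum stopped just before the generation in which its bracket would exceed $y$. This is a predictable rule, and the stopped bracket $V^y$ is at most $y$.

(2) Fix constants $y>0$ and $t\in\R$. By \eqref{cumulant}, $\E[\exp(\i tM_n^y+t^2V_n^y/2)\mid\F_{s_n}]\to1$ uniformly. For $B\in\F_\infty$, put $Z=1_{B\cap\{V_\infty<y\}}e^{-t^2V_\infty/2}$. Multiply by $\E[Z\mid\F_{s_n}]$, which tends to $Z$ in $L^1$, and take expectations. This gives $\E[e^{\i tM_n};B,V_\infty<y]\to\E Z$. Now let $y\to\infty$.

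(3) Work conditionally on $\F_s$. Add to $M^{(1+\delta)y}$ the variable $((1-\delta)y-V^{(1+\delta)y})_+^{1/2}\mathcal N$, and call the result $M'$. Then $M'=M$ on $\{|V-y|\le\delta y\}$, and the total bracket of $M'$ is always within $\delta y$ of $y$. By \eqref{cumulant}, along any sequence of such situations with $\delta\to0$,
\[
(y/\lambda^2)\log\E e^{t\lambda M'/y}\to t^2/2,\qquad t\in\R.
\]
The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} then gives $(y/\lambda^2)\log\P(M'>\lambda)\to-1/2$, which implies (3).\hfill$\Box$

\medskip
Finally we introduce the kernel. For $\ell\in\Z$ write $\ell_*:=1+|\ell|$. Put $F_{la}(x):=\int_\Lambda\widehat F(k)e^{\i k\cdot x}\dk$ and
\begin{equation}\label{defg}
g_\ell:=T^\ell(F-F_{la})\quad(\ell\ge0),\qquad g_\ell(x):=-\int_\Lambda\widehat F(k)\rho(k)^\ell e^{\i k\cdot x}\dk\quad(\ell<0).
\end{equation}
These functions are real. We have $\widehat g_\ell=\widehat F\rho^\ell1_{\Lambda^c}$ for $\ell\ge0$, and $\widehat g_\ell=-\widehat F\rho^\ell1_\Lambda$ for $\ell<0$. To treat both theorems together, set
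\[
(\beta,w_n,\sigma^2):=\begin{cases}(2,\ 1,\ \sigma_0^2(f))&\text{if }\widehat F=0\text{ on }\Sigma,\\(1,\ \log n,\ \sigma_{cr}^2(f))&\text{otherwise.}\end{cases}
\]
Let $\mathcal S$ be the class of real $F$ with $\widehat F\in C_c^\infty(\widehat E)$. All our definitions make sense for $F\in\mathcal S$. On $\Z^d$, every test function has $F\in\mathcal S$.

\begin{lemma}\label{kernel}
Let $F\in\mathcal S$. For $\ell\in\Z$ and $R\ge1$:
\newline$(1)$ $[g_\ell]_R^2\lesssim\ell_*^{-2\beta}(R\wedge\ell_*)$, also for $R=\infty$;
\newline$(2)$ $\int g_\ell(x)^2(1\wedge|x|^2/R^2)\,\d x\lesssim1/R$;
\newline$(3)$ $\sum_\ell Q(g_\ell)=\sigma^2$ if $\beta=2$, and $\ell_*Q(g_\ell)\to\sigma^2$ as $|\ell|\to\infty$ if $\beta=1$.
\end{lemma}
\textbf{Proof:} Let $\delta(k):=1\wedge\mathrm{dist}(k,\Sigma)$. On the support of $\widehat F$ we have $|\log|\rho||\ge c\delta$ by {\bf(H3)(a)}, and $|\widehat F|\lesssim\delta^{\beta-1}$. Therefore
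\begin{equation}\label{ghat}
|\widehat g_\ell(k)|\lesssim\ell_*^{1-\beta}e^{-c\ell_*\delta(k)}1_{\mathrm{supp}\,\widehat F}(k).
\end{equation}
Since $\Sigma$ is a compact smooth hypersurface, the integral of $e^{-c\ell_*\delta}$ over any ball of radius $1/R$ is $\lesssim R^{1-d}/\ell_*$. In particular $\|\widehat g_\ell\|_1\lesssim\ell_*^{-\beta}$ and $\|g_\ell\|_2^2\lesssim\ell_*^{1-2\beta}$.

Take a Schwartz function $\psi\ge1_{B(0,1)}$ on $\R^d$ whose Fourier transform is supported in the unit ball. Expanding $g_\ell^2$ in Fourier variables, and using Poisson summation if $E=\Z^d$, we get
\[
\int g_\ell(x)^2\psi\Big(\frac{x-y}R\Big)\d x\lesssim R^d\iint_{|k-k'|\le1/R}|\widehat g_\ell(k)||\widehat g_\ell(k')|\,\d k\,\d k'\lesssim R\,\ell_*^{-2\beta}.
\]
Together with \eqref{sampling}, these bounds prove (1).

The functions $\widehat g_\ell$ are uniformly bounded and have a common compact support. Off $\Sigma$ they satisfy $|\nabla\widehat g_\ell|\lesssim\ell_*e^{-c\ell_*\delta}$. So their total variations, including the jump across $\Sigma$, are uniformly bounded. Hence
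\[
\int g_\ell(x)^2|e^{\i k'\cdot x}-1|^2\d x\lesssim\|\widehat g_\ell(\cdot+k')-\widehat g_\ell\|_1\lesssim|k'|.
\]
Averaging over $|k'|\le1/R$ gives (2).

The first part of (3) follows by summing two geometric series. By the coarea formula, the image of the measure $|\widehat F|^2\Gamma\dk$ under $|\rho|^2$ has a continuous density near $1$, with value $\sigma_{cr}^2(f)$ at $1$. Now $Q(g_\ell)$ is the integral of $t^\ell$ against this image, over $t\le1$ if $\ell\ge0$ and over $t>1$ if $\ell<0$. This gives the second part.\hfill$\Box$

\medskip
On $\R^d$ we split a test function as $F=F_K+F_K'$, where $F_K:=F*\chi_K\in\mathcal S$.

\begin{lemma}\label{high}
Let $E=\R^d$. There are signed measures $\pi_\ell$, independent of $K$ and with $\|\pi_\ell\|_{TV}\lesssim e^{-c\ell}$, such that for all large $K$ the kernel of $F_K'$ equals $\pi_\ell*F_K'$ for $\ell\ge0$ and vanishes for $\ell<0$. Consequently Lemma \ref{kernel}$(1)$ holds for $F'_K$, with $\beta=2$, and for every test function.
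\end{lemma}
\textbf{Proof:} The operator $T$ is convolution with a finite measure $\tau$. By {\bf(H3)(b)}, some power $\tau^{*\ell_0}$ has a density. So we can choose $K_0$ such that $\Lambda\cup\Sigma\subset B(0,K_0)$ and such that $\pi:=\tau^{*\ell_0}*(\delta_0-\chi_{K_0})$ has total variation at most $1/2$. For $K\ge2K_0$ we have $F_K'*\chi_{K_0}=0$, and $\widehat{F'_K}=0$ near $\Lambda\cup\Sigma$. We may therefore take $\pi_\ell=\pi^{*i}*\tau^{*(\ell-i\ell_0)}$ with $i=\lfloor\ell/\ell_0\rfloor$. Finally, $[\pi_\ell*F_K']_\infty\le\|\pi_\ell\|_{TV}[F_K']_\infty$ and $[F'_K]_\infty<\infty$.\hfill$\Box$

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{s4}

\subsection{General theory}

The starting point is the orthogonal expansion
\begin{equation}\label{decomp}
R_n(f,x)=p_n^{-1/2}\sum_{j\ge0}D_j\big(g_{n-j}(\cdot-x)\big).
\end{equation}
To verify it, note that $\langle e^{\i k\cdot},\nu_n\rangle=\rho(k)^nW_n(z_k)$. So \eqref{centering} can be written as
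\[
p_n^{1/2}R_n(f,x)=\langle(F-F_{la})(\cdot-x),\nu_n\rangle-\int_\Lambda\widehat F(k)e^{-\i k\cdot x}\rho(k)^n\big(W_\infty(z_k)-W_n(z_k)\big)\dk .
\]
The terms $j\le n$ in \eqref{decomp} telescope to the first term on the right. The terms $j>n$ give the second, because $W_j(z_k)-W_{j-1}(z_k)=\rho(k)^{-j}D_j(e^{\i k\cdot})$. The series converges in $L^2$ by \eqref{Wtail} and Minkowski's inequality.

Write $g_{n,j}:=g_{n-j}(\cdot-x_n)$ and
\[
Y_n:=p_n^{-1/2}\sum_{j>n/2}D_j(g_{n,j}),\qquad\overline Y_n:=p_n^{-1/2}\sum_{j>n/2}\overline D_j(g_{n,j}),\qquad V_{n,j}:=p_n^{-1}\Var_j\overline D_j(g_{n,j}).
\]
If $d\ge4$ then $R_n(f)=Y_n$. By the next lemma, it suffices in every dimension to prove the theorems for $Y_n$. Lemmas \ref{early}--\ref{upper} use no property of the kernel except Lemma \ref{kernel}(1). They therefore apply to test functions, to $\mathcal S$, and to $F_K'$.

\begin{lemma}\label{early}
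If $d\le3$, then $R_n(f,x_n)-Y_n\to0$ almost surely and in $L^2$.
\end{lemma}
\textbf{Proof:} For $j\le n/2$ we have $p_n^{-1/2}\|g_{n,j}\|_\infty\lesssim n^{d/4-1}\le n^{-1/4}$. This deals with $j=0$. Also,
\begin{equation}\label{earlyvar}
p_n^{-1}\sum_{1\le j\le n/2}p_j[g_{n,j}]^2_{j^{3/5}}\lesssim n^{d/2-2}\sum_{j\le n}j^{3/5-d/2}\lesssim n^{-2/5}.
\end{equation}
By Lemma \ref{onestep}, with \eqref{CS} for small $j$, this gives convergence in $L^2$.

For almost sure convergence, split $D_j=D_j^{[0,1]}+D_j^{(1,\infty)}$. The first parts form a sum as in Lemma \ref{mart}, with $\eta\lesssim n^{-1/4}$. By Lemma \ref{onestep}(1) and \eqref{earlyvar}, its bracket is almost surely at most $n^{-1/3}$ for large $n$. Lemma \ref{mart}(1), with $\lambda=n^{-1/10}$ and both signs, and the Borel--Cantelli lemma show that this sum tends to zero.

The second parts contribute at most a constant times
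\[
n^{-1/4}\sum_u\big(b_u1_{\{b_u>1\}}+\E[b_u1_{\{b_u>1\}}\mid\F_{|u|}]\big),
\]
so it suffices to show that this series has finite mean. The sequence $\vartheta_j:=-\log a(j,\xi_j)$ is a random walk with drift $h/2>0$. Its expected number of visits to a unit interval is therefore bounded uniformly in the interval. With $A$ a copy of $b_\varnothing$ independent of $\xi$, we get
\[
\E\sum_ub_u1_{\{b_u>1\}}=\E\Big[A\sum_{j\ge0}e^{\vartheta_j}1_{\{\vartheta_j<\log A\}}\Big]\lesssim\E A^2<\infty .
\]
\hfill$\Box$

\begin{lemma}\label{trunc}
$(Y_n-\overline Y_n)/\sqrt{w_n}\to0$ in probability, and $(Y_n-\overline Y_n)/\sqrt{w_n\log n}\to0$ almost surely.
\end{lemma}
\textbf{Proof:} We have $\sum_{j>n/2}(p_j/p_n)[g_{n,j}]_\infty^2\lesssim w_n$. By Lemma \ref{onestep}(2), the bracket of $Y_n-\overline Y_n$ is $o(w_n)$ almost surely. Stopping and Chebyshev's inequality give the first claim. For the second, split $(j^{-d},\infty)$ into $I_j:=(j^{-d},j^{d+3}]$ and $I_j':=(j^{d+3},\infty)$.

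\emph{Step 1: very large families.} Since $\E\sum_{|u|=j-1}b_u^2=\E b_\varnothing^2$, we have $\E|D_j^{I_j'}(g_{n,j})|\lesssim j^{-d-3}$. Thus $\sum_np_n^{-1/2}\sum_{j>n/2}\E|D_j^{I'_j}(g_{n,j})|<\infty$, and these terms are negligible.

\emph{Step 2: the remaining families.} By orthogonality it is enough to prove that
\begin{equation}\label{medium}
\sum_{n\ge n_0}\frac1{p_nw_n\log n}\sum_{j>n/2}\E D_j^{I_j}(g_{n,j})^2<\infty
\end{equation}
for some large $n_0$. By \eqref{CS},
\[
\E D_j^{I_j}(g_{n,j})^2\le\int\Pi(\d y,\d A)\,\E\big[g_{n-j}(\xi_{j-1}+y-x_n)^2;\ Aa(j-1,\xi_{j-1})\in I_j\big].
\]
The event $|\xi_{j-1}-jv|>j^{3/4}$ has probability $\lesssim e^{-c\sqrt j}$, so its total contribution to \eqref{medium} is finite.

Now work off this event. Fix $(y,A)$ and put $t:=2h^{-1}\log A$. The condition $Aa(j-1,\xi_{j-1})\in I_j$ forces $|t-j|\lesssim j^{3/4}$. Hence $t/2\le j\le2t$, $n\le4t$, and $\ell:=n-j$ satisfies $|\ell|\le4t$. Split the expectation according to the $q\in\Z^d$ for which $\xi_{j-1}\in x_n+q+U$. Each such event has probability $\lesssim p_j$, and on it
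\[
2\log a(j-1,\xi_{j-1})=-hn+\theta\cdot q+\ell\log m(\theta)+O(1).
\]
So for fixed $(A,\ell,q)$, only $O(\log t)$ values of $n$ contribute. For these values, $p_j/(p_nw_n\log n)\lesssim1/(w_t\log t)$. The contribution of $(y,A)$ to \eqref{medium} is therefore at most a constant times
\[
\frac1{w_t}\sum_{|\ell|\le4t}\sum_q\sup_{y+q+U}g_\ell^2\le\frac1{w_t}\sum_{|\ell|\le4t}[g_\ell]_\infty^2\lesssim1 .
\]
Since $\Pi$ is finite, \eqref{medium} follows.\hfill$\Box$

\medskip
Every partial sum of $\overline Y_n$ is of the type in Lemma \ref{mart}, with $\eta\lesssim n^{-3d/4}$.

\begin{lemma}\label{upper}
For any deterministic sets of integers $J_n\subset(n/2,\infty)$, almost surely,
\[
\limsup_{n\to\infty}\frac{\big|p_n^{-1/2}\sum_{j\in J_n}\overline D_j(g_{n,j})\big|}{\sqrt{2w_n\log n}}\le\Big(\limsup_{n\to\infty}\frac1{w_n}\sum_{j\in J_n}V_{n,j}\Big)^{1/2}.
\]
\end{lemma}
\textbf{Proof:} For rational $y,\varepsilon>0$, apply Lemma \ref{mart}(1) to the sum and to its negative, with bracket bound $yw_n$ and $\lambda=(1+\varepsilon)\sqrt{2yw_n\log n}$. The resulting bounds $n^{-(1+\varepsilon)^2+o(1)}$ are summable.\hfill$\Box$

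\begin{lemma}\label{reduce}
If the conclusions of Theorems \ref{thm1} and \ref{thm2} hold for $Y_n$ whenever $F\in\mathcal S$, then they hold for every test function.
\end{lemma}
\textbf{Proof:} Only $E=\R^d$ needs an argument. Apply Lemma \ref{LLT}(2) to the translates of $\psi(\cdot/\delta)$, where $\psi\in\mathcal B_1\cap L^1$ and $\psi\ge1_U$. For each $\delta>0$ we get, almost surely,
\[
\limsup_{j\to\infty}p_j^{-1}\sup_x\mu_j(x+\delta U)\le W\delta^d\|\psi\|_1 .
\]
The function $F_K'$ is the difference of a compactly supported Riemann integrable function and a Schwartz function. So the upper Riemann sums of its square tend to $\|F_K'\|_2^2$ as the mesh $\delta$ tends to zero. Hence
\[
\limsup_{j\to\infty}p_j^{-1}\sup_y\langle F_K'(\cdot+y)^2,\mu_j\rangle\le W\|\psi\|_1\|F_K'\|_2^2 .
\]
The same holds for $\E\mu_j$ with $1$ in place of $W$. Let $Y_n[F_K']$ denote $Y_n$ built from $F'_K$. Combining \eqref{CS} with Lemmas \ref{high}, \ref{trunc} and \ref{upper}, we find
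\[
\limsup_{n\to\infty}\E Y_n[F_K']^2\lesssim\|F_K'\|_2^2,\qquad\limsup_{n\to\infty}\frac{|Y_n[F_K']|}{\sqrt{\log n}}\lesssim\sqrt W\|F_K'\|_2\quad\text{a.s.},
\]
with constants independent of $K$. For large $K$ we have $\widehat{F_K}=\widehat F$ on $\Sigma$. As $K\to\infty$, $\|F_K'\|_2\to0$ and the constant $\sigma^2$ of $F_K$ tends to that of $F$. All the conclusions therefore pass from $F_K$ to $F$.\hfill$\Box$

\medskip
For the rest of this section let $F\in\mathcal S$. Fix $a\in(0,1/2)$ and put $r(n):=\lfloor n^a\rfloor$. Write $\overline Y_n=Y_n'+Y_n''$, where $Y_n'$ consists of the terms with $|j-n|\le r(n)$.

\begin{lemma}\label{variance}
There is a constant $C_0$, independent of $a$, such that w.o.p.
\begin{align}
\sum_{|j-n|\le r(n)}\big|V_{n,j}-WQ(g_{n-j})\big|&\le\epsilon_n(1+W)w_n,\label{near}\\
\sum_{j>n/2,\ |j-n|>r(n)}V_{n,j}&\le\big(C_0(1-2a)1_{\{\beta=1\}}+\epsilon_n\big)(1+W)w_n.\label{far}
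\end{align}
For large $n$, the same holds with $p_n^{-1}\E D_j(g_{n,j})^2$ and $1$ in place of $V_{n,j}$ and $W$.
\end{lemma}
\textbf{Proof:} Write $r=r(n)$. By Lemma \ref{kernel}(1) and (2), $\sum_{|\ell|\le2r}\|g_\ell\|_2^2\lesssim w_n$ and
\begin{equation}\label{flat}
\sum_{|\ell|\le2r}\int g_\ell(x)^2\Big(1\wedge\frac{(|x|+r)^2}n\Big)\d x\lesssim\frac{r^2w_n}n+\frac r{\sqrt n}\to0 .
\end{equation}
For $|j-n|\le r$ we have $|x_n-jv|\lesssim r$, and $p_j/p_n\to1$ uniformly. So \eqref{near} follows from Lemma \ref{onestep}(3).

For \eqref{far}, use Lemma \ref{onestep}(1) with $\varepsilon=1/2-a$, and Lemma \ref{kernel}(1). If $\beta=2$, the sum is $\lesssim(1+W)r^{-2}$. If $\beta=1$, it is at most a constant times $1+W$ times
\[
\sum_{r<|\ell|\le n}\frac{n^{1-a}\wedge|\ell|}{\ell^2}+\sum_{j>2n}\Big(\frac nj\Big)^{d/2}\frac1j\lesssim(1-2a)\log n+1 .
\]
The last assertion follows in the same way from the last assertion of Lemma \ref{onestep}.\hfill$\Box$

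\begin{cor}\label{cor}
$\E Y_n^2/w_n\to\sigma^2$ and $Y_n/\sqrt{w_n}\Rightarrow\sqrt{\sigma^2W}\,\mathcal N$. Almost surely,
\[
\limsup_{n\to\infty}|Y_n|/\sqrt{2w_n\log n}\le\sqrt{\sigma^2W}.
\]
\end{cor}
\textbf{Proof:} By Lemma \ref{kernel}(3), $w_n^{-1}\sum_{|\ell|\le r(n)}Q(g_\ell)$ tends to $\sigma^2$ if $\beta=2$, and to $2a\sigma^2$ if $\beta=1$. Letting $a\uparrow1/2$ in Lemma \ref{variance}, we get $\E Y_n^2/w_n\to\sigma^2$, and $w_n^{-1}\sum_{j>n/2}V_{n,j}\to\sigma^2W$ almost surely. Now apply Lemmas \ref{mart}(2), \ref{trunc} and \ref{upper}.\hfill$\Box$

\medskip
It remains to bound the $\limsup$ from below, since the $\liminf$ follows on replacing $F$ by $-F$. We may assume $\sigma>0$ and work on $\{W>0\}$. Both cases use the following blocks. Starting from a large $n_1$, put
\[
r_i:=r(n_i),\qquad n_{i+1}:=n_i+5r_i,\qquad s_i:=n_i-2r_i,\qquad B_i:=[n_i,n_i+r_i)\cap\Z .
\]
For $n\in B_i$, the sum $Y_n'$ involves only generations $j\in(s_i,s_{i+1}]$. Since $n_i\asymp i^{1/(1-a)}$,
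\begin{equation}\label{diverge}
\sum_in_i^{-t}=\infty\quad\text{for }t<1-a .
\end{equation}
Let $\Omega_i$ be the event that $|W-W_{s_i}|\le e^{-cs_i}$ and that \eqref{near} holds for all $n\in B_i$. On $\Omega_i$ we may replace $W$ by $W_{s_i}$ in \eqref{near}. By Markov's inequality and the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{good}
\P(\Omega_i^c\mid\F_{s_i})\le n_i^{-10}\quad\text{for all large }i.
\end{equation}
Below, $o(1)$ denotes $\F_{s_i}$-measurable quantities which tend to zero almost surely on $\{W>0\}$, uniformly over the block. We will use L\'evy's conditional Borel--Cantelli lemma \cite[Corollary 2.3]{HH}: events $A_i\in\F_{s_{i+1}}$ occur infinitely often almost surely on $\{\sum_i\P(A_i\mid\F_{s_i})=\infty\}$.

\subsection{Test functions without a critical component}

\textbf{Proof of Theorem \ref{thm1}:} Put $y_i:=\sigma^2W_{s_i}$ and $\lambda_i:=\sqrt{2(1-2a)y_i\log n_i}$. On $\Omega_i$, the bracket of $Y'_{n_i}$ is $(1+o(1))y_i$. By Lemma \ref{mart}(3) and \eqref{good},
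\[
\P(Y_{n_i}'\ge\lambda_i\mid\F_{s_i})\ge n_i^{-(1-2a)-o(1)}.
\]
By \eqref{diverge} these probabilities have infinite sum, so $Y'_{n_i}\ge\lambda_i$ infinitely often. By \eqref{far} and Lemmas \ref{trunc} and \ref{upper}, $Y_n-Y_n'=o(\sqrt{\log n})$ almost surely. Therefore
\[
\limsup_{n\to\infty}\frac{Y_n}{\sqrt{2\log n}}\ge\sqrt{(1-2a)\sigma^2W}.
\]
Let $a\downarrow0$. Together with Corollary \ref{cor} and Lemmas \ref{early} and \ref{reduce}, this proves the theorem.\hfill$\Box$

\subsection{Test functions with a critical component}

Now $Y_n$ depends on about $\sqrt n$ generations. There are too few nearly independent times to reach the upper bound of Corollary \ref{cor}, so we must use all the times in each block.

\medskip\noindent
\textbf{Proof of Theorem \ref{thm2}:} Put
\[
y_i:=2\sigma^2W_{s_i}\log r_i,\qquad\lambda_i:=2\sqrt{y_i\log r_i},\qquad\mathcal Z_i:=\sum_{n\in B_i}1_{\{Y_n'\ge\lambda_i\}}.
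\]

\emph{Step 1: one time.} For $n\in B_i$, the bracket of $Y_n'$ is $(1+o(1))y_i$ on $\Omega_i$. Since $\lambda_i^2/2y_i=2\log r_i$, Lemma \ref{mart}(1), (3) and \eqref{good} give
\begin{equation}\label{onepoint}
\P(Y_n'\ge\lambda_i\mid\F_{s_i})=r_i^{-2+o(1)}.
\end{equation}

\emph{Step 2: two times.} Recall that $|\sqrt x-\sqrt y|^2\le|x-y|$. By \eqref{near} and Lemma \ref{kernel}(3), on $\Omega_i$,
\begin{equation}\label{l2}
\sum_{|j-n|\le r(n)}\Big(\sqrt{V_{n,j}}-\sqrt{\sigma^2W_{s_i}/(n-j)_*}\Big)^2=o(1)\,y_i .
\end{equation}
Let $n\ne n'$ belong to $B_i$, and write $|n-n'|=r_i^t$ with $0\le t\le1$. The bracket of $Y_n'+Y_{n'}'$ is at most $\sum_j(\sqrt{V_{n,j}}+\sqrt{V_{n',j}})^2$, where each square root is taken to be zero outside its own window. Moreover,
\[
\sum_{|j-n|\le r(n)}\frac1{\sqrt{(n-j)_*(n'-j)_*}}\le2(1-t)\log r_i+O(1).
\]
By \eqref{l2}, this bracket is at most $2(2-t+o(1))y_i$ on $\Omega_i$. Apply Lemma \ref{mart}(1) at level $2\lambda_i$, together with \eqref{good}. Since $4/(2-t)\ge2+t$, we get
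\begin{equation}\label{twopoint}
\P(Y_n'\ge\lambda_i,\ Y_{n'}'\ge\lambda_i\mid\F_{s_i})\le r_i^{-4/(2-t)+o(1)}\le\frac{r_i^{-2+o(1)}}{|n-n'|}.
\end{equation}

\emph{Step 3: conclusion.} By \eqref{onepoint} and \eqref{twopoint}, $\E[\mathcal Z_i\mid\F_{s_i}]=r_i^{-1+o(1)}$ and $\E[\mathcal Z_i^2\mid\F_{s_i}]\le r_i^{-1+o(1)}$. The Cauchy--Schwarz inequality gives
\[
\P(\mathcal Z_i>0\mid\F_{s_i})\ge r_i^{-1-o(1)}=n_i^{-a-o(1)}.
\]
Since $a<1-a$, \eqref{diverge} shows that $\mathcal Z_i>0$ infinitely often. Also $\lambda_i\sim2a\sqrt{2\sigma^2W}\log n_i$. We bound $Y_n''$ by \eqref{far} and Lemma \ref{upper}, and $Y_n-\overline Y_n$ by Lemma \ref{trunc}. This gives
\[
\limsup_{n\to\infty}\frac{Y_n}{\log n}\ge2a\sqrt{2\sigma^2W}-\sqrt{2C_0(1-2a)(1+W)} .
\]
Let $a\uparrow1/2$. Together with Corollary \ref{cor} and Lemmas \ref{early} and \ref{reduce}, this proves the theorem.\hfill$\Box$

\section{Proof of Theorems \ref{thm3} and \ref{thm4}}\label{s5}

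\subsection{Proof of Theorem \ref{thm3}}

Let $\varphi\in\mathcal D_0$ be supported in $[-s_0,s_0]^2$, and put $\mathsf v:=|\widehat F(k_0)|^2\Gamma(k_0)\E|\mathfrak h(\varphi)|^2$. By complex linearity and the Cram\'er--Wold device, it suffices to show that
\begin{equation}\label{goal}
\mathrm{Re}\,\Phi_n(\varphi)\Rightarrow\sqrt{\mathsf vW/2}\ \mathcal N .
\end{equation}

\emph{Step 1: reduction to a kernel.} Set $p_0:=1$. By Lemma \ref{onestep} and \eqref{CS},
\begin{equation}\label{crude}
\E|D_j(g)|^2\lesssim p_j[g]_\infty^2,\qquad j\ge0 .
\end{equation}
As $d=1$, \eqref{decomp} and Lemma \ref{kernel}(1) give $\sup_x\E R_n(f,x)^2\lesssim\log n$. Replacing $p_{n+t}$ by $p_n$ in the expansion of $R_{n+t}$ therefore changes $\Phi_n(\varphi)$ by $O(Ln^{-1}\sqrt{\log n})$ in $L^2$. So we may replace $\Phi_n(\varphi)$ by $p_n^{-1/2}\sum_{j\ge0}D_j(G_{n-j}(\cdot-x_n))$, where
\[
G_\ell(x):=\frac1{L^2}\sum_t\int_E\varphi\Big(\frac tL,\frac yL\Big)\rho_0^{-t}e^{\i k_0y}g_{\ell+t}(x-y)\,\d y .
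\]
Write $k=k_0+\kappa/L$, with $|\kappa|\le\pi L$ if $E=\Z$. Then
\begin{equation}\label{Ghat}
\widehat G_\ell(k)=\frac1L\sum_t\rho_0^{-t}\,\widehat g_{\ell+t}(k)\,\varphi_t(\kappa),\qquad\varphi_t(\kappa):=\frac1L\int_E\varphi\Big(\frac tL,\frac yL\Big)e^{-\i\kappa y/L}\d y .
\end{equation}
Integration or summation by parts gives $|\varphi_t(\kappa)|\lesssim_M(1+|\kappa|)^{-M}$ for every $M$.

Suppose $E=\R$ and $K$ is large. By Lemma \ref{high}, the Fourier transforms of the kernels of $F_K'$ vanish near $k_0$ and are $O(e^{-c|\ell|})$. The corresponding $G_\ell$ thus satisfy $\sum_\ell\|G_\ell\|_\infty\lesssim_ML^{-M}$ for every $M$, and their contribution tends to zero in $L^2$. From now on we may assume $F\in\mathcal S$.

\emph{Step 2: large lags.} Let $|\ell|>2s_0L$, so that $\ell+t$ has the sign of $\ell$ and $|\ell+t|\ge|\ell|/2$ in \eqref{Ghat}. If $|\kappa|\le1$, then $\widehat g_{\ell+t}=\rho^t\widehat g_\ell$ and $(\rho(k)/\rho_0)^te^{-\i\kappa y/L}=1+O(|\kappa|)$. Since $\int\varphi=0$, we also have $L^{-1}\sum_t\varphi_t(0)=O(1/L)$. For $|\kappa|>1$ we use the decay of $\varphi_t$. With \eqref{ghat}, this gives
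\[
|\widehat G_\ell(k)|\lesssim\big(L^{-1}+|\kappa|\wedge|\kappa|^{-1}\big)e^{-c|\ell|\delta(k)}1_{\mathrm{supp}\,\widehat F}(k).
\]
In a fixed neighbourhood of $k_0$ we have $\delta(k)=|\kappa|/L$, and outside it $|\kappa|\ge cL$. Integrating the square, we obtain
\begin{equation}\label{Gtail}
\|G_\ell\|_2^2\lesssim L^2|\ell|^{-3}+L^{-2}|\ell|^{-1},\qquad|\ell|>2s_0L .
\end{equation}
Put $r:=\lfloor n^{a'}\rfloor$ with $a<a'<1/2$. By \eqref{sampling}, \eqref{crude} and \eqref{Gtail}, the terms with $|n-j|>r$ have total second moment $\lesssim L^2r^{-2}+L^{-2}\log n$, which tends to zero.

\emph{Step 3: the limiting variance.} Let $e(s,\kappa):=\mathrm{sgn}(s)e^{\mathfrak b\kappa s}1_{\{s\kappa\,\mathrm{Re}\,\mathfrak b<0\}}$. If $\ell=\lfloor sL\rfloor$ and $\kappa\ne0$, then \eqref{Ghat} is a Riemann sum, and
\[
\rho_0^{-\ell}\widehat G_\ell(k_0+\kappa/L)\to\mathcal K(s,\kappa):=\widehat F(k_0)\int_{\R^2}e(s+t,\kappa)\varphi(t,y)e^{-\i\kappa y}\,\d t\,\d y .
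\]
The left side is $\lesssim(1+|\kappa|)^{-2}$, so the convergence holds in $L^2([-S,S]\times\R)$ for each $S$. By \eqref{Gtail}, $\sum_{SL<|\ell|\le r}\|G_\ell\|_2^2\lesssim S^{-2}+o(1)$. Hence the measures $\sum_{|\ell|\le r}|\widehat G_\ell|^2\dk$ converge weakly to a point mass at $k_0$ of size $(2\pi)^{-1}\iint|\mathcal K|^2$.

For either sign of $\kappa$ we have $\int e^{\i\omega s}e(s,\kappa)\,\d s=-(\i\omega+\mathfrak b\kappa)^{-1}$. By Plancherel's identity in $s$, the size of the point mass is $|\widehat F(k_0)|^2\E|\mathfrak h(\varphi)|^2$. Also $k_0\ne-k_0$ in $\widehat E$, because the even function $|\rho|^2$ has non-zero derivative at $k_0$. It follows that
\begin{equation}\label{limvar}
\sum_{|\ell|\le r}Q(\mathrm{Re}\,G_\ell)=\frac12\sum_{|\ell|\le r}\int\Big(|\widehat G_\ell(k)|^2+\mathrm{Re}\big(\widehat G_\ell(k)\widehat G_\ell(-k)\big)\Big)\Gamma(k)\dk\to\frac{\mathsf v}2 .
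\end{equation}

\emph{Step 4: conclusion.} By Step 3, $\sum_{|\ell|\le r}\|G_\ell\|_2^2\lesssim1$. So Lemma \ref{onestep}(2) allows us to replace $D_j$ by $\overline D_j$ for $|n-j|\le r$, with an error tending to zero in probability. By the Cauchy--Schwarz inequality,
\[
|G_\ell(x)|^2\lesssim L^{-2}\sum_{|t|\le s_0L}\int_{|y|\le s_0L}g_{\ell+t}(x-y)^2\d y .
\]
Hence \eqref{flat}, with $a'$ in place of $a$, gives $\sum_{|\ell|\le r}\int|G_\ell(x)|^2(1\wedge(|x|+r)^2/n)\,\d x\to0$. By Lemma \ref{onestep}(3) and \eqref{limvar}, the bracket of
\[
p_n^{-1/2}\sum_{|j-n|\le r}\overline D_j\big(\mathrm{Re}\,G_{n-j}(\cdot-x_n)\big)
\]
tends to $\mathsf vW/2$ almost surely. Its individual terms are $O(n^{-3/4})$. Lemma \ref{mart}(2) now gives \eqref{goal}.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm4}}

\emph{Step 1: the kernel of an arbitrary centering.} Let $H_n$ be given by the functions $h_j$, and put $\widetilde h_j(x):=m(\theta)^{(j-n)/2}e^{-\theta\cdot x/2}h_j(x+x_n)$. Then $\widetilde h_j=T\widetilde h_{j+1}$. Each generation lies in a deterministic finite set, so $D_j$ is also defined on unbounded functions. For $\ell\le n$ put $G_\ell:=1_{\{\ell\ge0\}}T^\ell F-\widetilde h_{n-\ell}$. Telescoping gives
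\[
\frac{\langle f(\cdot-x_n),X_n\rangle-H_n}{\sqrt{N_n(x_n)}}=p_n^{-1/2}\sum_{j\ge0}D_j\big(G_{n-j}(\cdot-x_n)\big),\qquad G_\ell-TG_{\ell-1}=1_{\{\ell=0\}}F .
\]
Fix $a\in(0,1/2)$ and put $r=\lfloor n^a\rfloor$. By Lemma \ref{LLT}(2) for $\E\mu_{j-1}$, we have $\P(\xi_{j-1}=x_n+x)\sim p_n$ uniformly in $|j-n|\le2r$ and $|x|\le2r$. The second moment of the normalized error is therefore at least $(1-o(1))\mathcal E$, where
\[
\mathcal E:=\sum_{|\ell|\le2r}\sum_{|x|\le2r}\gamma(G_\ell)(x).
\]

\emph{Step 2: localization.} Let $S$ have the law of one displacement, and put $Z:=a(1,S)g(x+S)$. Then
\[
\gamma(g)(x)=\E N\cdot\Var Z+\Var N\cdot(\E Z)^2\asymp\max_{y:\,\P(S=y)>0}g(x+y)^2 .
\]
In particular $\sum_{|\ell|\le2r}\sum_{|x|\le3r/2}G_\ell(x)^2\lesssim\mathcal E$. Take a Lipschitz function $\psi:\R^{1+d}\to[0,1]$ which equals $1$ on $B(0,1/2)$ and vanishes outside $B(0,1)$. For $\ell\in\Z$ put $G_\ell'(x):=\psi(\ell/r,x/r)G_\ell(x)$. The cutoff changes by $O(1/r)$ over one step, and $\sqrt{\gamma(\cdot)(x)}$ is a seminorm. Hence, for large $n$,
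\[
\sum_\ell Q(G_\ell')\le(1+o(1))\mathcal E,\qquad G_\ell'-TG_{\ell-1}'=1_{\{\ell=0\}}F+\mathsf e_\ell,\qquad\sum_\ell\|\mathsf e_\ell\|_2^2\lesssim\frac{\mathcal E}{r^2}.
\]

\emph{Step 3: comparison with $g_\ell$.} By \eqref{defg}, $\widehat g_\ell-\rho\widehat g_{\ell-1}=1_{\{\ell=0\}}\widehat F$. For $k\notin\Sigma$, the sequence $\mathsf d_\ell:=\widehat{G'_\ell}(k)-\widehat g_\ell(k)$ is square summable and satisfies $\mathsf d_\ell-\rho(k)\mathsf d_{\ell-1}=\widehat{\mathsf e}_\ell(k)$. The triangle inequality in $\ell^2(\Z)$ gives
\[
(1-|\rho(k)|)^2\sum_\ell|\mathsf d_\ell|^2\le\sum_\ell|\widehat{\mathsf e}_\ell(k)|^2 .
\]
Let $O:=\{k:|1-|\rho(k)||\ge r^{-1}\log n\}$. Then $\sum_\ell\int_O|\widehat{G'_\ell}-\widehat g_\ell|^2\Gamma\dk\lesssim\mathcal E/(\log n)^2$. By Step 2 and the triangle inequality,
\[
(1+o(1))\mathcal E\ge\sum_\ell\int_O|\widehat g_\ell|^2\Gamma\dk=\int_O\frac{|\widehat F|^2\Gamma}{|1-|\rho|^2|}\dk=\big(2a\sigma_{cr}^2(f)+o(1)\big)\log n .
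\]
The last equality follows from the coarea formula, as in Lemma \ref{kernel}(3). Letting $a\uparrow1/2$ proves the theorem.\hfill$\Box$

\end{document}
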